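\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\diag}{diag}

\title{A Short Proof of the Near-Optimal Lower Bound\\ for $\ell_p$-Subspace Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N_p(d,\eps)$ be the least $N$ such that, for all $n$, every $d$-dimensional subspace of $\ell_p^n$ maps linearly into $\ell_p^N$ with norms preserved up to a factor $1\pm\eps$. Li (2026) showed that $N_p(d,\eps)\gtrsim_p d/(\eps^2\polylog(d/\eps))$ for $p\geq1$, $p\notin2\Z$, small $\eps$ and $d\gtrsim_p\log(1/\eps)$, by way of a bit lower bound for a data structure problem. We give a short and direct proof, which yields the slightly stronger bound
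\[
  N_p(d,\eps)\gtrsim_p\frac{d}{\eps^2\log^{p+5/2}(1/\eps)}.
\]
The hard instance is one explicit block-diagonal matrix, and the tools are Gaussian averaging, one Hermite polynomial and the Cauchy--Schwarz inequality. As a by-product, a different arrangement of the same blocks gives the near-optimal bound $\widetilde\Omega_p(d^{p/2}/\eps^2)$ for $p>2$, $p\notin 2\Z$, which Li left open.
\end{abstract}

\section{Introduction}

How many coordinates are needed to represent a $d$-dimensional subspace of $L^p$ almost isometrically? In matrix language, this question from Banach space theory concerns the following quantity.

\begin{definition}[$\ell_p$-subspace embedding]\label{def:embedding}
A matrix $\Phi\in\R^{N\times n}$ is an \emph{$\eps$-embedding} for $A\in\R^{n\times d}$ if
\[
  (1-\eps)\norm{Ax}_p\leq\norm{\Phi Ax}_p\leq(1+\eps)\norm{Ax}_p,\qquad\forall x\in\R^d.
\]
We write $N_p(d,\eps)$ for the least $N$ such that every real matrix with $d$ columns has an $\eps$-embedding with $N$ rows.
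\end{definition}

For constant $p\geq1$, sampling arguments give $N_p(d,\eps)=\widetilde O_p(d^{\max\{1,p/2\}}/\eps^2)$, where a tilde hides powers of $\log(d/\eps)$; see \cite{BLM89,LT91} and the survey \cite{JS01}. The bound $O_p(d/\eps^2)$ is now known for $p=1$ \cite{RR26} and for $1<p<2$ (see \cite{DK26} and the references there).

Lower bounds that grow as $\eps\to0$ require $p\notin2\Z$, because even exponents admit isometric embeddings in a dimension depending only on $d$ and $p$. For fixed $d$, such bounds were obtained by Bourgain, Lindenstrauss and Milman \cite{BLM89} for $p=1$ and extended to the other exponents in \cite{LLW23}. For $d\gtrsim\log(1/\eps)$, Li, Wang and Woodruff \cite{LWW21} proved $N_p(d,\eps)=\widetilde\Omega_p(1/\eps^2)$ and asked whether a factor $d$ can be gained. Li \cite{Li26} recently showed that it can. Our purpose is to give a much simpler proof of Li's theorem, in the following form.

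\begin{theorem}\label{thm:main}
For every $p\in[1,\infty)\setminus2\Z$ there is $\eps_0(p)\in(0,1/4]$ such that, whenever $0<\eps\leq\eps_0(p)$ and $d\geq5\log_2(1/\eps)$,
\[
  N_p(d,\eps)\gtrsim_p\frac{d}{\eps^2\log^{p+5/2}(1/\eps)}.
\]
\end{theorem}

The corresponding logarithmic factor in the proof of \cite{Li26} is $\log^{p+6}(1/\eps)\log(d/\eps)$; ours is smaller and does not depend on $d$. Theorem~\ref{thm:main} is proved in Sections~\ref{sec:instance} and~\ref{sec:dimension}. The method also answers the question left open in \cite{Li26} for $p>2$. We treat this separately in Section~\ref{sec:large_p}, which is not needed for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:large_p}
Let $p\in(2,\infty)\setminus2\Z$. After decreasing $\eps_0(p)$ if necessary, in the same range of $\eps$ and $d$ we have
\[
  N_p(d,\eps)\gtrsim_p\frac{d^{p/2}}{\eps^2\log^{3(p+1)/2}(d/\eps)}.
\]
\end{theorem}

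\subsection{Review of the previous constructions}

Both \cite{LWW21} and \cite{Li26} count the bits in a \emph{subspace sketch}, a data structure that approximates $\norm{Ax}_p$. The basic block in \cite{LWW21} has as its rows the $2^k$ sign vectors of length $k\asymp\log(1/\eps)$, with a message encoded in the row weights. Repeating the block along the diagonal encodes $\widetilde\Omega(d/\eps^2)$ bits. However, storing $\Phi A$ takes $\widetilde O(Nd)$ bits, so the factor $d$ cancels in the resulting bound on $N$. It survives only for restricted classes of $\Phi$, such as row sampling.

Li \cite{Li26} compensates by encoding $\widetilde\Omega(d^2/\eps^2)$ bits, using sign matrices in place of signs. That proof combines a spectral estimate on the cube, norm bounds for random matrices, an almost Euclidean section of $\ell_p^n$, numerical differentiation through Markov's polynomial inequality, an error-correcting code and two rounding steps. The bit lower bound is of independent interest. We bypass it and do not reprove it.

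\subsection{Our approach}

We return to the block-diagonal matrix of \cite{LWW21}, make all the weights equal, and look directly at the rows of $\Phi A$. There are $m\approx d/k$ blocks, each normalized to have mass $1$. Let $w_{ij}$ be the mass that row $j$ of $\Phi A$ places on block $i$, that is, the $p$-th power of the Euclidean norm of that part of the row. We show two things.
\begin{itemize}
  \item Since $p\neq2$, a row cannot usefully serve several blocks: $\sum_j\max_iw_{ij}\geq m/2$.
  \item Since $p\notin2\Z$, the mass of each block is spread over many rows: $\sum_jw_{ij}^2=\widetilde O(\eps^2)$.
\end{itemize}
The Cauchy--Schwarz inequality then gives $N=\widetilde\Omega(m/\eps^2)$.

Both steps have classical antecedents. The first is an averaged version, for blocks, of the fact that an almost isometric copy of $\ell_p^m$ in $L^p$ is almost disjointly supported when $p\neq 2$, which goes back to Dor \cite{Dor75} and Schechtman \cite{Sch79}; see also \cite{Als83}. The second is a Gaussian version of the spherical harmonics argument of \cite{BLM89,LLW23}, in which nonnegative off-diagonal terms are discarded, much as in the Welch bound \cite{Wel74}. Our contribution is to combine them, and we prove both from first principles.

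\section{Hard Instance}\label{sec:instance}

Fix $p\in[1,\infty)\setminus2\Z$. The letter $C_p$ denotes constants that depend only on $p$. Set
\[
  k=2\lceil2\log_2(1/\eps)\rceil,\qquad m=\lfloor d/k\rfloor,\qquad\delta=2^p\eps.
\]
Then $k$ is even, $2^{-k/2}\leq\eps^2$ and $k\leq5\log_2(1/\eps)\leq d$, so $m\geq d/(2k)$. Let $S$ be the $2^k\times k$ matrix with rows $2^{-k/p}k^{-1/2}\sigma^\top$, $\sigma\in\{-1,1\}^k$. The hard instance is
\[
  A=\diag(\underbrace{S,\dots,S}_{m\text{ copies}}),
\]
followed by $d-mk$ zero columns, which we ignore.

For matrices $M$ and $M'$ with the same number of columns, say that $M$ \emph{approximates} $M'$ if
\begin{equation}\label{eqn:approx}
  \bigl|\norm{Mx}_p^p-\norm{M'x}_p^p\bigr|\leq\delta\norm{M'x}_p^p\qquad\text{for all }x.
\end{equation}
Let $\Phi$ be an $\eps$-embedding for $A$ with $N$ rows, and let $B=\Phi A$. Since $1-\delta\leq(1-\eps)^p$ and $(1+\eps)^p\leq1+\delta$, the matrix $B$ approximates $A$. Split $B=(B_1\ \cdots\ B_m)$ into blocks of $k$ columns. Taking $x$ supported on one block shows that each $B_i$ approximates $S$. Writing $M_j$ for the $j$-th row of a matrix $M$, put
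\[
  w_{ij}=\norm{(B_i)_j}_2^p,\qquad i\in[m],\ j\in[N].
\]

\begin{lemma}\label{lem:concentrated}
If $\eps$ is small enough in terms of $p$, then $\sum_{j}\max_{i}w_{ij}\geq m/2$.
\end{lemma}

\begin{lemma}\label{lem:flat}
For every $i\in[m]$, we have $\sum_{j}w_{ij}^2\lesssim_p\eps^2k^{p+3/2}$.
\end{lemma}

In the proofs, $\xi$ is a standard Gaussian variable and $g$ is a standard Gaussian vector of the appropriate dimension. The \emph{mass} of a matrix $M$ is $W(M)=\sum_j\norm{M_j}_2^p$, so that $W(S)=1$ and $W(A)=m$. By rotation invariance, $\E\norm{Mg}_p^p=W(M)\E|\xi|^p$. Averaging \eqref{eqn:approx} over $x=g$ therefore gives
\begin{equation}\label{eqn:mass}
  |W(M)-W(M')|\leq\delta W(M')\qquad\text{whenever $M$ approximates $M'$}.
\end{equation}

\subsection{Rows Concentrate on One Block}

\begin{proof}[Proof of Lemma~\ref{lem:concentrated}]
We claim that every $\beta\in[0,\infty)^m$ satisfies
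\begin{equation}\label{eqn:scalar}
  \norm{\beta}_p^p-\norm{\beta}_\infty^p\leq\frac{\norm{\beta}_2^p-\norm{\beta}_p^p}{p/2-1}.
\end{equation}
We may assume that $\beta_1=\norm{\beta}_\infty=1$. Let $s=\sum_{i>1}\beta_i^2$ and $t=\sum_{i>1}\beta_i^p$, so the left-hand side is $t$. If $p>2$, then $s\geq t$, and Bernoulli's inequality gives
\[
  \norm{\beta}_2^p-\norm{\beta}_p^p=(1+s)^{p/2}-1-t\geq\frac p2s-t\geq\Bigl(\frac p2-1\Bigr)t.
\]
If $p<2$, both inequalities in this display are reversed and $p/2-1$ is negative. In either case, dividing by $p/2-1$ gives \eqref{eqn:scalar}.

Apply \eqref{eqn:scalar} to $\beta=(w_{1j}^{1/p},\dots,w_{mj}^{1/p})$ and sum over $j$. The terms $\norm{\beta}_2^p$ add up to $W(B)$, and the terms $\norm{\beta}_p^p$ add up to $\sum_iW(B_i)$. By \eqref{eqn:mass}, both totals are within $\delta m$ of $m$. Hence
\[
  \sum_j\max_iw_{ij}\geq(1-\delta)m-\frac{2\delta m}{|p/2-1|}\geq\frac m2
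\]
for small $\eps$.
\end{proof}

\subsection{A Hermite Coefficient}

Let $\varphi$ be the density of $\xi$, and let $H_n=(-1)^n\varphi^{(n)}/\varphi$ be the Hermite polynomials. We use their textbook properties (see, e.g., \cite[Chapter 11]{OD14}):
\begin{equation}\label{eqn:hermite}
  H_{n+2}(t)=tH_{n+1}(t)-(n+1)H_n(t),\qquad \E H_n(\xi)^2=n!,\qquad\E[H_n(\xi')\mid\xi]=\rho^nH_n(\xi),
\end{equation}
where $\xi$ and $\xi'$ are jointly Gaussian standard variables with correlation $\rho$. Define
\[
  \lambda_n=\frac{1}{\sqrt{n!}}\E\bigl[|\xi|^pH_n(\xi)\bigr].
\]

\begin{lemma}\label{lem:coefficient}
For every even $k\geq2$, we have $|\lambda_k|\asymp_pk^{-p/2-3/4}$.
\end{lemma}

\begin{proof}
Since $H_{n+1}\varphi=-(H_n\varphi)'$ and $(t|t|^p)'=(p+1)|t|^p$, integration by parts gives
\[
  \E\bigl[\xi|\xi|^pH_{n+1}(\xi)\bigr]=(p+1)\E\bigl[|\xi|^pH_n(\xi)\bigr].
\]
Together with the recurrence in \eqref{eqn:hermite}, this yields
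\[
  \lambda_{n+2}=\frac{p-n}{\sqrt{(n+1)(n+2)}}\,\lambda_n.
\]
As $\lambda_0>0$ and $p\notin2\Z$, no $\lambda_n$ with even $n$ vanishes. Moreover, for even $n\geq2$,
\[
  \ln\frac{|\lambda_{n+2}|}{|\lambda_n|}=-\frac{p+3/2}{n}+O_p(n^{-2}).
\]
Summing over even $n$ with $2\leq n<k$ gives $\ln|\lambda_k|=-(p/2+3/4)\ln k+O_p(1)$.
\end{proof}

\subsection{Each Block Needs Many Rows}

Let $h=H_k/\sqrt{k!}$. For unit vectors $u$ and $v$, conditioning on $\ip ug$ and using \eqref{eqn:hermite} gives
\begin{equation}\label{eqn:kernels}
  \E\bigl[h(\ip ug)h(\ip vg)\bigr]=\ip uv^k,\qquad
  \E\bigl[|\ip ug|^ph(\ip vg)\bigr]=\lambda_k\ip uv^k.
\end{equation}
For a matrix $M$, write the nonzero rows as $r_ju_j^\top$ with $r_j>0$ and $\norm{u_j}_2=1$, and define
\[
  f_M(x)=\norm{Mx}_p^p=\sum_jr_j^p|\ip{u_j}x|^p,\qquad h_M(x)=\sum_jr_j^ph(\ip{u_j}x).
\]
Let $\ip\cdot\cdot_\gamma$ and $\norm\cdot_\gamma$ be the inner product and norm in $L^2$ of the standard Gaussian measure. By \eqref{eqn:kernels}, and because $k$ is even,
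\begin{equation}\label{eqn:energy}
  \norm{h_M}_\gamma^2=\sum_{j,l}r_j^pr_l^p\ip{u_j}{u_l}^k\geq\sum_j\norm{M_j}_2^{2p}.
\end{equation}
Thus Lemma~\ref{lem:flat} reduces to an upper bound on $\norm{h_{B_i}}_\gamma$. The next lemma holds for any even $k\geq2$ and any number of columns.

\begin{lemma}\label{lem:stability}
If $M$ approximates $M'$, then $\norm{h_M}_\gamma\leq\norm{h_{M'}}_\gamma+C_p\eps k^{p/2+3/4}W(M')$.
\end{lemma}

\begin{proof}
Expanding the sums and using \eqref{eqn:kernels}, we get
\[
  \ip{f_M-f_{M'}}{h_M}_\gamma=\lambda_k\ip{h_M-h_{M'}}{h_M}_\gamma.
\]
By the Cauchy--Schwarz inequality,
\[
  \norm{h_M}_\gamma^2\leq\Bigl(\norm{h_{M'}}_\gamma+|\lambda_k|^{-1}\norm{f_M-f_{M'}}_\gamma\Bigr)\norm{h_M}_\gamma.
\]
By \eqref{eqn:approx} and the triangle inequality,
$\norm{f_M-f_{M'}}_\gamma\leq\delta\norm{f_{M'}}_\gamma\leq\delta W(M')(\E|\xi|^{2p})^{1/2}$.
Now apply Lemma~\ref{lem:coefficient}.
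\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
Let $\sigma$ and $\tau$ be independent and uniform in $\{-1,1\}^k$. For every $v\in\R^k$,
\begin{equation}\label{eqn:moment}
  \E\ip\sigma v^k\leq\E\ip gv^k=1\cdot3\cdots(k-1)\,\norm v_2^k\leq(k/2)^{k/2}\norm v_2^k.
\end{equation}
Here the first inequality follows by expanding the power and comparing moments term by term, and the second is the AM--GM inequality. Therefore \eqref{eqn:energy} gives
\[
  \norm{h_S}_\gamma^2=k^{-k}\E\ip\sigma\tau^k\leq2^{-k/2}\leq\eps^2.
\]
Since $B_i$ approximates $S$ and $W(S)=1$, it follows from \eqref{eqn:energy} and Lemma~\ref{lem:stability} that
\[
  \sum_jw_{ij}^2\leq\norm{h_{B_i}}_\gamma^2\lesssim_p\eps^2k^{p+3/2}.\qedhere
\]
\end{proof}

\section{Dimension Lower Bound}\label{sec:dimension}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:concentrated}, the Cauchy--Schwarz inequality and Lemma~\ref{lem:flat},
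\begin{equation}\label{eqn:final}
  m^2\lesssim\Bigl(\sum_{j=1}^N\max_iw_{ij}\Bigr)^2\leq N\sum_{i=1}^m\sum_{j=1}^Nw_{ij}^2\lesssim_pNm\,\eps^2k^{p+3/2}.
\end{equation}
Since $m\geq d/(2k)$ and $k\leq5\log_2(1/\eps)$, every $\eps$-embedding for $A$ has
\[
  N\gtrsim_p\frac{d}{\eps^2k^{p+5/2}}\gtrsim_p\frac{d}{\eps^2\log^{p+5/2}(1/\eps)}
\]
rows.
\end{proof}

\section{Extension to \texorpdfstring{$p>2$}{p>2}}\label{sec:large_p}

When $p>2$, there is room for about $(d/k)^{p/2}$ copies of $S$, placed on nearly orthogonal subspaces. Nearly orthogonal directions also underlie the bound for constant $\eps$ in \cite{LWW21}. We choose the subspaces by the usual restricted isometry argument, based on the following estimate \cite[Theorem II.13]{DS01}. If $G$ is an $r\times d$ matrix of independent standard Gaussians and $t>0$, then with probability at least $1-2e^{-t^2/2}$,
\begin{equation}\label{eqn:gaussian}
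  \sqrt d-\sqrt r-t\leq\norm{G^\top y}_2\leq\sqrt d+\sqrt r+t\qquad\text{for all unit vectors }y\in\R^r.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:large_p}]
Now let $k$ be the least even integer with $k\geq p\ln d+14\ln(1/\eps)$, define $S$ with this $k$, and put $\mu=3\sqrt{k/d}$. If $d\lesssim_pk$, the claim follows from Theorem~\ref{thm:main}, because then $d\gtrsim_pd^{p/2}/k^{p/2-1}$. So we may assume that $\mu$ is smaller than any given positive constant depending on $p$. Let
\[
  m=\lfloor(2\mu)^{-p}/8\rfloor\asymp_p(d/k)^{p/2},
\]
and note that $m\leq e^k$.

\medskip\noindent\emph{The instance.}
Let $U_1,\dots,U_m\in\R^{k\times d}$ have independent $N(0,1/d)$ entries. For nonempty $J\subseteq[m]$, let $U_J$ be the vertical stack of the $U_i$ with $i\in J$. Apply \eqref{eqn:gaussian} to each $\sqrt d\,U_J$, with $r=|J|k$ and $t=2\sqrt r$. The total failure probability is at most $\sum_{s\geq1}2m^se^{-2sk}<1$, so we can fix the $U_i$ such that
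\begin{equation}\label{eqn:rip}
  \bigl|\norm{U_J^\top y}_2-1\bigr|\leq\mu\sqrt{|J|}\qquad\text{for all $J$ and all unit vectors }y.
\end{equation}
For $|J|\leq2$ this gives $\norm{U_JU_J^\top-I}_\op\leq3\mu$, whence
\begin{equation}\label{eqn:pairs}
  \norm{U_iU_i^\top-I}_\op\leq3\mu,\qquad\norm{U_iU_l^\top}_\op\leq3\mu\quad(l\neq i).
\end{equation}
Let $A$ be the vertical stack of $SU_1,\dots,SU_m$. Let $B=\Phi A$ for an $\eps$-embedding $\Phi$ with $N$ rows, denote the rows of $B$ by $b_j^\top$, and put $w_{ij}=\norm{U_ib_j}_2^p$. Observe that $BL$ approximates $AL$ for every matrix $L$ with $d$ rows. We establish the analogues of Lemmas~\ref{lem:concentrated} and~\ref{lem:flat}.

\medskip\noindent\emph{Rows concentrate.}
For a unit vector $b\in\R^d$, let $J=\{i:\norm{U_ib}_2>2\mu\}$ and $T=\sum_{i\in J}\norm{U_ib}_2^2$. By \eqref{eqn:rip}, $T\leq2+2\mu^2|J|\leq2+T/2$, so $T\leq4$. With $a=\max_i\norm{U_ib}_2$, we obtain
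\[
  \sum_i\norm{U_ib}_2^p\leq m(2\mu)^p+4a^{p-2}\leq\frac18+4a^{p-2}\leq\frac14+C_pa^p,
\]
where the last step uses $p>2$. Rescaling and summing over the rows of $B$ gives
\[
  \sum_{i,j}w_{ij}\leq\frac14W(B)+C_p\sum_j\max_iw_{ij}.
\]
For small $\eps$ and $\mu$, \eqref{eqn:mass}, \eqref{eqn:rip} and \eqref{eqn:pairs} give $W(B)\leq(1+\delta)(1+\mu)^pm\leq2m$ and, for every $i$,
\[
  \sum_jw_{ij}=W(BU_i^\top)\geq(1-\delta)W(SU_iU_i^\top)\geq(1-\delta)(1-3\mu)^p\geq\frac34.
\]
Consequently, $\sum_j\max_iw_{ij}\gtrsim_pm$.

\medskip\noindent\emph{Each block needs many rows.}
Fix $i$ and let $L=(U_i^\top\ \ 6\mu I_d)\in\R^{d\times(k+d)}$. The $j$-th row of $BL$ has norm at least $\norm{U_ib_j}_2$, so $\sum_jw_{ij}^2\leq\norm{h_{BL}}_\gamma^2$ by \eqref{eqn:energy}. The matrix $AL$ is the stack of the matrices $SG_l$, where $G_l=U_lL$. For a unit vector $y\in\R^k$,
\[
  \norm{G_l^\top y}_2^2=\norm{U_iU_l^\top y}_2^2+36\mu^2\norm{U_l^\top y}_2^2.
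\]
By \eqref{eqn:rip} and \eqref{eqn:pairs}, for small $\mu$ this lies in $[4/5,6/5]$ if $l=i$, and in $[32\mu^2,48\mu^2]$ otherwise. Writing $s_l=\norm{G_l}_\op$, we deduce that $\norm{G_l^\top y}_2^2\geq\frac23s_l^2$ for every $l$, and that
\[
  W(AL)\leq\sum_ls_l^p\leq(6/5)^{p/2}+m(7\mu)^p\lesssim_p1.
\]
Using the identity in \eqref{eqn:energy} and then \eqref{eqn:moment},
\[
  \norm{h_{SG_l}}_\gamma^2\leq s_l^{2p}\max_{\norm v_2=1}\E\frac{\ip\sigma{G_lv}^k}{\norm{G_l^\top\sigma}_2^k}
  \leq s_l^{2p}\Bigl(\frac{ks_l^2/2}{2ks_l^2/3}\Bigr)^{k/2}=s_l^{2p}\Bigl(\frac34\Bigr)^{k/2}\leq s_l^{2p}\eps^2.
\]
Since $h_{AL}=\sum_lh_{SG_l}$, we have $\norm{h_{AL}}_\gamma\lesssim_p\eps$. Lemma~\ref{lem:stability}, applied to $BL$ and $AL$, now gives $\sum_jw_{ij}^2\lesssim_p\eps^2k^{p+3/2}$.

\medskip
The computation \eqref{eqn:final} thus applies, with constants depending on $p$, and yields
\[
  N\gtrsim_p\frac{m}{\eps^2k^{p+3/2}}\asymp_p\frac{d^{p/2}}{\eps^2k^{3(p+1)/2}}.
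\]
Since $k\asymp_p\log(d/\eps)$, the proof is complete.
\end{proof}

\end{document}
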